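# The arity of absorption terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barto and Kazda proved that a subuniverse $B$ of a finite idempotent algebra $\mathbf A$ is absorbing if and only if it is Jónsson absorbing and there is no $B$-blocker. We prove a quantitative form of this theorem with the optimal exponent. If the basic operations have arity at most $m$, then absorption is witnessed by a term of arity at most $|A|^2(3|B|^4(m-1))^{|B|}$, and arity greater than $(m-1)^{|B|}$ can be necessary. Without idempotence the worst case is doubly exponential. Without finiteness the characterization fails, even for majority algebras.

## 1. Introduction

Let $B$ be a nonempty proper subuniverse of $\mathbf A$. It *absorbs* $\mathbf A$ if some idempotent term $t$ satisfies $t(B,\dots,B,A,B,\dots,B)\subseteq B$ for every position of $A$. Let $\alpha=\alpha(\mathbf A,B)$ be the least arity of such a term.

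The set $B$ *Jónsson absorbs* $\mathbf A$ if there are ternary terms $d_0=x,d_1,\dots,d_N=z$ with $d_i(x,y,y)=d_{i+1}(x,x,y)$ and $d_i(B,A,B)\subseteq B$.

For $C\subseteq D$ put $\mathrm{Cr}_d(C,D)=D^d\setminus(D\setminus C)^d$. Call this relation a *$B$-cross of dimension $d$* if it is a subuniverse of $\mathbf A^d$ and
$$D\le \mathbf A,\qquad \emptyset\ne C\subseteq D\setminus B,\qquad D\cap B\neq\emptyset .$$
A *$B$-blocker* is a pair $(C,D)$ that gives a $B$-cross in every dimension. Let $\kappa=\kappa(\mathbf A,B)$ be the supremum of the dimensions of $B$-crosses.

Let $\mathbf A$ be finite and idempotent. Then $\kappa\ge1$, and fixing a coordinate of a $B$-cross to an element of $D\cap B$ lowers its dimension by one. Hence $\kappa<\infty$ exactly when there is no $B$-blocker.

**Theorem (Barto and Kazda [1]).** *In a finite idempotent algebra, $B$ is absorbing if and only if it is Jónsson absorbing and there is no $B$-blocker.*

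### Previous bounds

The proof in [1] passes through an infinitary relation and gives no bound on $\alpha$. Bounds were later found in two related settings.

* Kearnes and Szendrei [6] showed that an idempotent algebra with a cube term and basic arities $m_1,\dots,m_\ell$ has a cube term of dimension $1+\sum(m_i-1)$. For finite idempotent algebras, Kazda and Zhuk [5] obtained dimension $O(|A|^2\max m_i)$. By [4], these results bound the arity of near unanimity terms, which correspond to all singletons being absorbing.
* Barto and Bulín [2] proved $\alpha\le\frac12(2\theta-2)^{3^{|A|}}+1$ for the idempotent polymorphism algebra of a structure with relations of arity at most $\theta$. For algebras with a majority term this gives $2^{3^{|A|}-1}+1$.

I know of no earlier explicit bound on $\alpha$ for general algebras given by their operations.

### Results

Write $n=|A|$ and $s=|B|$.

**Theorem 1.** *Let $\mathbf A$ be finite and idempotent. If $B$ Jónsson absorbs $\mathbf A$ and there is no $B$-blocker, then*
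$$\kappa<\alpha\le n^2(3s^4\kappa)^s .$$

**Corollary 2.** *Let $\mathbf A$ be finite and idempotent, and let $m\ge2$. Suppose that its basic operations have arity at most $m$, or that it has an $m$-dimensional cube term (for example, an $m$-ary near unanimity term). The following are equivalent.*

1. *$B$ absorbs $\mathbf A$.*
2. *$B$ Jónsson absorbs $\mathbf A$ and there is no $B$-blocker.*
3. *$B$ absorbs $\mathbf A$ by a term of arity at most $n^2(3s^4(m-1))^s$.*

**Theorem 3.** *Let $q\ge2$.*

*(a) For all $n>s\ge1$ there is an $n$-element idempotent algebra with an $s$-element absorbing subuniverse for which $\kappa=q$ and $\alpha>q^s$. Its basic operations have arity at most $q+1$ and include a near unanimity operation.*

*(b) There is a countable idempotent algebra with a majority term and a Jónsson absorbing subuniverse $B$ that is not absorbing, although there is no $B$-blocker.*

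So the exponent $s$ is optimal: for fixed $n>s$, the worst case for basic operations of arity at most $m$ is $\Theta(m^s)$. For majority algebras, the doubly exponential bound drops to $n^{O(n)}$, and arity above $2^{n-1}$ can be necessary. The remaining factor $\log n$ in this exponent is left open.

For an arbitrary algebra, let $\mathbf A^{\rm id}$ be the algebra of all its idempotent term operations. Absorption in $\mathbf A^{\rm id}$ is the more general problem mentioned in [1].

**Theorem 4.** *Let $\mathbf A$ be any finite algebra with basic operations of arity at most $m$, where $m\ge2$. If $B$ is an absorbing subuniverse of $\mathbf A^{\rm id}$, then*
$$\alpha(\mathbf A^{\rm id},B)\le n^2\big(3s^4m^{(4n)^n}\big)^s .$$
*For every $r\ge2$ there is an example with $n=2r+5$, $m=3$, $s=1$ and $\alpha\ge2^{r^r-1}$.*

Thus, for fixed $m\ge 3$, the worst case without idempotence is $2^{n^{\Theta(n)}}$.

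The proof of Theorem 1 uses the Barto–Kazda theorem to know that an obstruction of maximum arity exists. We represent such an obstruction by a tree of relations of small arity. Maximality forces the tree to use each coordinate of the obstruction exactly once, and this gives a recursion over the subsets of $B$.

## 2. Preliminaries

A subpower $R\le\mathbf A^k$ is *$B$-essential* if $R\cap B^k=\emptyset$ and, for each $i$, some tuple of $R$ has all entries except the $i$-th in $B$. Besides the Barto–Kazda theorem, we use three published facts.

**Fact A** [1]. In a finite idempotent algebra, $B$ absorbs by a $k$-ary term if and only if there is no $k$-ary $B$-essential subpower.

**Fact B** (Barto, Kozik and Willard [3]). Let $\mathbf D$ be finite and idempotent, and let $S\le\mathbf D^N$ be subdirect. If $S$ absorbs a subalgebra of $\mathbf D^N$ containing all constant tuples, then $S$ contains a constant tuple.

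**Fact C** ([8], [6, Lemma 2.1]). Let $\emptyset\ne C\subsetneq D$, and let $f$ be an idempotent operation on $D$ of arity at most $d$. Then $f$ preserves $\mathrm{Cr}_d(C,D)$ if and only if $f(D,\dots,D,C,D,\dots,D)\subseteq C$ for some position of $C$. In that case $f$ preserves these crosses in all dimensions.

Until Theorem 1 is proved, $\mathbf A$ and $B$ satisfy its hypotheses. In particular $B$ absorbs $\mathbf A$.

### Ideals

Let $X\le\mathbf A^I$ with $I$ finite. A nonempty set $Y$ is an *ideal* of $X$, written $Y\lhd X$, if there is $R\le\mathbf A^I\times\mathbf A^N$ with
$$X=\pi_I(R),\qquad Y=\pi_I\big(R\cap(A^I\times B^N)\big).$$
For example, $X\lhd X$ and $B\lhd A$. We use the following properties throughout.

**(I1)** In a primitive positive definition over subpowers, with equalities and constants allowed, replace some relations by ideals of them. The new relation is empty or an ideal of the old one. To see this, substitute the relations $R$ defining these ideals, with fresh free variables in their last $N$ places.

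In particular, projections of ideals are ideals of the projections, and nonempty intersections of ideals are ideals. If $Y\lhd X$ meets $X'\le X$, then $Y\cap X'\lhd X'$.

**(I2)** A term witnessing that $B$ absorbs $\mathbf A$ also witnesses that $Y$ absorbs $X$, for every $Y\lhd X$.

**(I3)** A minimal ideal of $X$ is contained in every ideal of $X$ that meets it. A projection of a minimal ideal of $X$ is a minimal ideal of the projection of $X$, since a smaller ideal could be pulled back.

**(I4)** If $M_j\lhd D_j$ are minimal, an ideal of $\prod D_j$ that meets $\prod M_j$ contains $\prod M_j$. Indeed, by (I1) and (I3) we can change one coordinate at a time.

**Lemma 5.** *If $P\lhd D\le\mathbf A$ and $\emptyset\ne C\subseteq D\setminus P$, then $\mathrm{Cr}_{\kappa+1}(C,D)$ is not a subpower.*

*Proof.* Let $R$, with coordinates $0,\dots,N$, define $P\lhd D$. Put
$$R_i=\{x\in R:x_1,\dots,x_i\in B\},\qquad C_i=\{x\in R_i:x_0\in C\}.$$
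Then $R_N$ and $C_0$ are nonempty, while $C_N=\emptyset$. Choose $i$ with $C_{i-1}\neq\emptyset=C_i$.

If $\mathrm{Cr}_{\kappa+1}(C,D)$ is a subpower, so is its preimage $\mathrm{Cr}_{\kappa+1}(C_{i-1},R_{i-1})$. So is the image of that relation under $\pi_i$, namely $\mathrm{Cr}_{\kappa+1}(\pi_iC_{i-1},\pi_iR_{i-1})$. This is a $B$-cross of dimension $\kappa+1$, a contradiction. ∎

### Essential relations

Let $k\ge2$ and $P_j\lhd D_j\le\mathbf A$. A subdirect $R\le D_1\times\dots\times D_k$ is *essential for* $(P_j)$ if $R\cap\prod P_j=\emptyset$ and, for each $i$, there is a *witness* $r^i\in R$ with $r^i_j\in P_j$ for all $j\ne i$. It has *type* $(U,V)$ if $P_j\subseteq U$ and $D_j\subseteq V$ for all $j$.

If only subdirectness is missing, we restore it by replacing $D_j$ with $\pi_jR$ and $P_j$ with $P_j\cap\pi_jR$.

For subsets $U\subseteq V\subseteq A$, let $e(U,V)$ be the largest arity of an essential relation of type $(U,V)$, or $1$ if there is none. It is finite by (I2). Fact A gives
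$$\alpha\le e(B,A)+1.\tag{1}$$

## 3. Instances and trees

An *instance* has finitely many variables $x$, with domains $D_x\le\mathbf A$, and finitely many constraints $R(x_1,\dots,x_h)$. In a constraint the $x_i$ are distinct and $R\le\prod D_{x_i}$. The instance is *subdirect* if its solution set is subdirect in $\prod D_x$. For a family $P=(P_x)$, a *$P$-solution* is a solution in $\prod P_x$.

A *tree over* an instance $\mathcal I$ is an instance $\Theta$ whose variable–constraint incidence graph is a tree, together with a labelling $\lambda$ of its variables by variables of $\mathcal I$. The labelling must preserve domains and send constraints to constraints. A $P$-solution of $\Theta$ gives each variable $v$ a value in $P_{\lambda(v)}$.

Solutions of $\mathcal I$ lift to $\Theta$, so trees over a subdirect instance are subdirect. Two trees can be glued at a pair of variables with the same label.

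The next two lemmas adapt known methods: Zhuk's splitting of variables [9, 2] and the absorbing reductions of [3, 7].

**Lemma 6.** *Let $\mathcal I$ be subdirect and let $M_x\lhd D_x$ be minimal. If each constraint separately has an $M$-solution, then $\mathcal I$ has one.*

*Proof.* Give each constraint private copies of its variables. The resulting instance has an $M$-solution. Now identify the copies with their originals one at a time. Solutions of $\mathcal I$ lift to every intermediate instance, so all these instances are subdirect.

Suppose an intermediate instance has an $M$-solution, and $x'$ is about to be identified with $x$. Let $E$ and $F$ be the projections to $(x,x')$ of its solutions and its $M$-solutions, respectively. Then $F\lhd E$, and $F$ is subdirect in $M_x^2$ by minimality. Moreover $F$ absorbs $E\cap M_x^2$, which contains all constant pairs from $M_x$. By Fact B, some $M$-solution has $x=x'$. ∎

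**Lemma 7.** *Let $\mathcal I$ be subdirect and let $P_x\lhd D_x$. Suppose every tree over $\mathcal I$ has a $P$-solution. Then there are minimal ideals $M_x\lhd D_x$ with $M_x\subseteq P_x$ such that each constraint has an $M$-solution.*

*Proof.* Shrink the family $P$ until it is minimal among families of ideals satisfying the hypothesis. Each constraint is a tree, so it suffices to show that each $P_x$ is now a minimal ideal.

First, the $P$-solutions of a tree $\Theta$ project onto all of $P_x$ at each variable $v$ labelled $x$. Indeed, the projection is an ideal $P'\subseteq P_x$. Given any tree, glue a copy of $\Theta$, at $v$, to each of its variables labelled $x$. A $P$-solution of the enlarged tree shows that $P_x$ may be replaced by $P'$. Hence $P'=P_x$.

For a tree $\Theta$ in which the label $x$ occurs, let $Z_\Theta$ be the set of $a$ such that some $P$-solution gives the value $a$ to every variable labelled $x$. Project the $P$-solutions to these variables. The result is subdirect in a power of $P_x$. It absorbs the projection of all solutions intersected with that power, and this relation contains the constant tuples. By Fact B, $Z_\Theta\ne\emptyset$, so $Z_\Theta\lhd D_x$ by (I1).

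Gluing trees shows that the intersection of all the $Z_\Theta$ is nonempty. It is therefore an ideal and contains a minimal ideal $M$. We may replace $P_x$ by $M$, so $P_x=M$. ∎

## 4. The case of minimal ideals

**Proposition 8.** *An essential relation of type $(U,V)$ whose ideals are all minimal has arity at most $\kappa|U||V|^2$.*

*Proof.* Among such relations choose one of maximum arity $k$ and, subject to this, of minimum cardinality. Call it $R$, with minimal ideals $M_j\lhd D_j$. Suppose $k>\kappa|U||V|^2$. Since $|V|\ge2$, we have $k>4$.

Write $b[j\mapsto a]$ for the tuple $b$ with its $j$-th entry replaced by $a$. A *star* $(b;a_1,\dots,a_k)$ consists of $b\in\prod M_j$ and elements $a_j$ such that $b[j\mapsto a_j]\in R$ for all $j$.

**Step 1. The $k$ tuples of any star generate $R$. In particular, $D_j=\mathrm{Sg}\{a_j,b_j\}$.**

Let $R'$ be the relation they generate, and let $D_j'=\pi_jR'$. Put
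$$R^*=\Big\{x\in\prod D'_j:\ \text{for each $j$ there is $y$ with }x[j\mapsto y]\in R'\Big\}.$$
This subpower contains $R'$, so it is subdirect. Its ideal $R^*\cap\prod M_j$ contains $b$. Choose a minimal ideal $W$ of $R^*$ inside it.

By (I3), each $\pi_jW$ is a minimal ideal of $D'_j$. The relation $R'$ is essential for these ideals, since any element of $W$ supplies witnesses. Minimality of $|R|$ gives $R'=R$.

**Step 2. Choosing a star.**

Define
$$C_j=\{x_j:x\in R,\ x_l\in M_l\text{ for all }l\ne j\}\lhd D_j .$$
Form an instance with variables $x=(x_1,\dots,x_k)$ and one further variable $y_{j,N}$ for each $j$ and each minimal ideal $N\subseteq C_j$ of $D_j$. Both $x_j$ and $y_{j,N}$ have domain $D_j$. The constraints are $R(x[j\mapsto y_{j,N}])$.

Every tuple of $R$ gives a solution, so the instance is subdirect. Apply Lemma 6 with $M_j$ at $x_j$ and $N$ at $y_{j,N}$. We obtain $b\in\prod M_j$ such that
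$$\text{for all such $j$ and $N$, some $a'\in N$ satisfies }b[j\mapsto a']\in R.\tag{2}$$

Fix a star $(b;a_1,\dots,a_k)$, and put $r=\kappa|V|\ge2$. At least $r+1$ of the pairs $(a_j,b_j)$ coincide. Assume $(a_j,b_j)=(a,\beta)$ for $j\le r+1$.

By Step 1, $R$ is symmetric in these coordinates, and they have the common domain $D=\mathrm{Sg}\{a,\beta\}$. By (I3) they have a common ideal $M_j=M$. Hence they also have a common set $C_j=C$.

**Step 3. If $c$ lies in a minimal ideal $N\subseteq C$ of $D$, then $\mathrm{Sg}\{c,\beta\}=D$.**

By (2), choose $a'\in N$ with $b[1\mapsto a']\in R$. Then $\mathrm{Sg}\{a',\beta\}=D$ by Step 1, and $p=b[2\mapsto a']\in R$ by symmetry.

The relation $\mathrm{Sg}\{(a',\beta),(\beta,a')\}$ is subdirect in $D^2$. By minimality of $N$, its intersection with $N\times M$ projects onto $N$. So some binary term $g$ satisfies $g(a',\beta)=c$ and $g(\beta,a')\in M$.

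Put $b'=b[2\mapsto g(\beta,a')]$. Then $R$ contains
$$\begin{aligned}
b'[1\mapsto c]&=g(b[1\mapsto a'],p),\\
b'[2\mapsto a']&=p,\\
b'[j\mapsto g(a_j,b_j)]&=g(b[j\mapsto a_j],p)\qquad(j\ge3).
\end{aligned}$$
These tuples form a star with $b'_1=\beta$, and Step 1 proves the claim.

**Step 4. The relation $S=\mathrm{Sg}\{(a,\beta),(\beta,a)\}$ meets $C^2$.**

We use Zhuk's doubling construction [10]. Consider
$$\{(x,x'):\exists u,v\ \ (u,x)\in R,\ (u,v)\in S,\ (v,x')\in R\}.$$
It is subdirect because $R$ and $S$ are. If $S\cap C^2=\emptyset$, it is essential for two copies of $(M_2,\dots,M_k)$. The witnesses come from the star, with $(u,v)=(\beta,a)$ or $(a,\beta)$. Its arity $2k-2$ exceeds $k$, a contradiction.

Now choose $(c,c')$ in a minimal ideal of $S$ contained in $S\cap C^2$. By (I3), each of $c,c'$ lies in a minimal ideal of $D$ contained in $C$. Step 3 gives
$$\mathrm{Sg}\{c,\beta\}=\mathrm{Sg}\{c',\beta\}=D.\tag{3}$$
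The definition of $S$ also gives $(c,c',b_3,\dots,b_k)\in R$.

**Step 5. For $h\le r$, the projection $R_h$ of $R$ to its first $h$ coordinates is $D^h$.**

By Step 1, $R_h$ is generated by the constant tuple $\beta^h$ and the tuples $\beta^h[j\mapsto a]$. Thus $R_2$ contains $D\times\{\beta\}$ and $\{\beta\}\times D$. It also contains $(c,c')$. By (3) it contains $\{c\}\times D$, and then all of $D^2$.

For $2\le h<r$, it follows that $R_{h+1}$ contains every tuple equal to $\beta$ outside two positions. So for each $d\in D$, the subpower $\{y:(d,y)\in R_{h+1}\}$ contains the generators of $R_h$. The claim follows by induction.

**Step 6. A proper ideal with nonempty centre.**

For a symmetric $T\subseteq D^h$, define its *centre* by $Z(T)=\{z:\{z\}\times D^{h-1}\subseteq T\}$. Put
$$T_0=\pi_{1,\dots,r}\big(R\cap(D^r\times M_{r+1}\times\dots\times M_k)\big).$$
By Step 5 this is an ideal of $D^r$. It is symmetric and disjoint from $M^r$.

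We have $(c,c',\beta,\dots,\beta)\in T_0$. Since $c\in C$, the relation $T_0$ meets $\{c\}\times M^{r-1}$. As $c$ lies in a minimal ideal, (I4) gives $(c,\beta,\dots,\beta)\in T_0$. By symmetry and (3), the subpower $\{y:(c,y)\in T_0\}$ contains the generators of $R_{r-1}=D^{r-1}$. Hence $c\in Z(T_0)$.

**Step 7. Enlarging the centre.**

Let $T$ be a proper symmetric ideal of $D^h$ with $h>\kappa$ and $c\in Z=Z(T)$. The set $Z$ is an intersection of ideals, so it is an ideal of $D$. Since $Z\neq D$, (3) gives $\beta\notin Z$. Then (I3) gives $Z\cap M=\emptyset$.

The subpower
$$\{y\in D^{\kappa+1}:\{y\}\times D^{h-\kappa-1}\subseteq T\}$$
contains $\mathrm{Cr}_{\kappa+1}(Z,D)$. By Lemma 5 it also contains some $y\in(D\setminus Z)^{\kappa+1}$.

Let $\ell$ be least with $\{(y_1,\dots,y_\ell)\}\times D^{h-\ell}\subseteq T$. Then $2\le\ell\le\kappa+1$. Fix the first $\ell-1$ coordinates of $T$ to $y_1,\dots,y_{\ell-1}$. The result is a proper symmetric ideal of $D^{h-\ell+1}$ whose centre contains $Z\cup\{y_\ell\}$.

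We have enlarged the centre at the cost of at most $\kappa$ coordinates. Since $r\ge\kappa|D|$, we can do this $|D|-1$ times starting from $T_0$. The result is a proper relation whose centre is all of $D$, a contradiction. ∎

## 5. The recursion

For nonempty $U\subseteq A$ put
$$\sigma(U)=\sum_{X\subsetneq U}\big(2^{|U\setminus X|}-1\big)\,e(X,U).$$

**Proposition 9.** *Let $\emptyset\ne U\subseteq V\subseteq A$ and $K=\kappa|U||V|^2$. Then*
$$e(U,V)\le1+3(K-1)\,\sigma(U).$$

*Proof.* We may assume $k=e(U,V)\ge2$. Let $R$ be essential of type $(U,V)$ and arity $k$, with ideals $P_j\lhd D_j$ and witnesses $r^1,\dots,r^k$.

**Step 1. A tree that uses each coordinate once.**

Consider the subdirect instance with variables $1,\dots,k$ whose constraints are the projections of $R$ to at most $K$ coordinates.

Suppose every tree over it has a $P$-solution, and take minimal ideals $M_j\subseteq P_j$ from Lemma 7. Choose a minimal set $J$ of coordinates with $\pi_JR\cap\prod_{j\in J}M_j=\emptyset$. Then $|J|>K$, and $\pi_JR$ is essential for these ideals. This contradicts Proposition 8. So some tree $\Theta$ has no $P$-solution.

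To *mark* a variable $v$ of $\Theta$ means to require that its value lie in $P_{\lambda(v)}$. Let $W$ be a minimal set of variables whose marking makes $\Theta$ unsatisfiable.

Every label $i$ occurs in $W$, since otherwise the lift of $r^i$ would satisfy all marks. The projection to $W$ of the solution set of $\Theta$ is essential of type $(U,V)$. By maximality of $k$, we get $|W|\le k$. Hence
$$W=\{w_1,\dots,w_k\},\qquad\lambda(w_i)=i .$$

**Step 2. Selecting constraints.**

Root the incidence tree at $w_k$. For a constraint $\gamma$, let $v_\gamma$ be its parent variable. Let $\Gamma_0$ be the set of constraints with a child in $W$. A constraint has at most $K-1$ children, so $k-1\le(K-1)|\Gamma_0|$.

For each $\gamma\in\Gamma_0$ choose a child $w_{i(\gamma)}$. The indices $i(\gamma)$ are distinct, and $i(\gamma)\neq\lambda(v_\gamma)$. Draw an arc $\gamma\to\delta$ when $\lambda(v_\gamma)=i(\delta)$. This digraph has no loops and has out-degrees at most one, so it is 3-colourable. A largest colour class $\Gamma$ satisfies
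$$k-1\le3(K-1)|\Gamma|,\qquad \lambda(v_\gamma)\ne i(\delta)\quad\text{for all }\gamma,\delta\in\Gamma.\tag{4}$$
It remains to prove $|\Gamma|\le\sigma(U)$.

Mark $W$ and all $v_\gamma$ with $\gamma\in\Gamma$. No solution satisfies all these marks. For $\delta\in\Gamma$, let $\rho_\delta$ be the lift of $r^{i(\delta)}$. By (4), it violates only the mark at $w_{i(\delta)}$.

For $\gamma\in\Gamma$, split $\Theta$ into two parts that share only $v_\gamma$:

* the lower part consists of $v_\gamma$, $\gamma$ and the descendants of $\gamma$;
* the upper part is obtained by deleting $\gamma$ and its descendants.

Let $X_\gamma$ be the set of values of $v_\gamma$ in solutions of the lower part that satisfy its marks. Define $Y_\gamma$ in the same way from the upper part. These are disjoint subsets of $U$, and each is empty or an ideal of $D_{\lambda(v_\gamma)}$. The position of the single violated mark shows that
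$$\rho_\gamma(v_\gamma)\in Y_\gamma,\qquad
\rho_\delta(v_\gamma)\in X_\gamma\ \text{ if $\delta\neq\gamma$ and $\delta$ is not a descendant of $\gamma$}.\tag{5}$$
Call $(X_\gamma,Y_\gamma)$ the *profile* of $\gamma$.

**Step 3. Distinct constraints with the same profile are incomparable in the tree.**

This is a pumping argument of the kind used in [2]. Suppose that $\gamma$ is a proper descendant of $\delta$ and that both have profile $(X,Y)$. Take the lower part at $\delta$, and delete $\gamma$ and its descendants. Let $E$ be the projection of its solution set to $(v_\gamma,v_\delta)$. Let $F$ be the same projection with the marks imposed. Then
$$X=\{y:\exists x\in X\ (x,y)\in F\},\qquad Y=\{x:\exists y\in Y\ (x,y)\in F\}.$$
As $Y\ne\emptyset$, the relation $F$ is nonempty, so $F\lhd E$. By (5), $\rho_\delta$ gives a pair in $E\cap(X\times Y)$. This pair extends indefinitely by $F$-edges, backwards within $X$ and forwards within $Y$.

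So for each $i\le\alpha$ there is a walk of length $\alpha$ from $X$ to $Y$ whose $i$-th edge is in $E$ and whose other edges are in $F$. Apply an $\alpha$-ary absorption term to these walks. By (I2), the result is an $F$-walk from $X$ to $Y$. This is impossible, because $X$ is closed under $F$-successors and disjoint from $Y$.

**Step 4. At most $e(X,U)$ constraints have profile $(X,Y)$.**

Let these constraints be $\gamma_1,\dots,\gamma_h$. We may assume $h\ge2$. Delete them and their descendants. By Step 3, all the variables $v_{\gamma_i}$ remain.

Let $R'$ consist of the tuples of values of $(v_{\gamma_1},\dots,v_{\gamma_h})$ in solutions of the remaining tree that satisfy its marks. This is a subpower contained in $U^h$. It misses $X^h$, since otherwise we could extend a solution to all of $\Theta$ and satisfy every mark.

The only mark violated by $\rho_{\gamma_i}$ has been deleted. By (5), $\rho_{\gamma_i}$ therefore gives a tuple of $R'$ with all entries except the $i$-th in $X$. So $R'$ is essential for the ideals $X\cap\pi_iR'\lhd\pi_iR'$, and it has type $(X,U)$. Thus $h\le e(X,U)$.

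Every profile has $\emptyset\ne Y\subseteq U\setminus X$. Summing over profiles gives $|\Gamma|\le\sigma(U)$. ∎

**Proof of Theorem 1.** A $B$-cross is $B$-essential, so $\kappa<\alpha$ by Fact A.

Put $L=3\kappa s^3$. We show by induction on $u=|U|$ that $e(U,V)\le u!\,L^u$ whenever $U\subseteq V\subseteq B$. For $u=0$ both sides equal $1$. For $u\ge1$, the induction hypothesis and the inequality $(2^t-1)/t!\le2^{t-1}$ give
$$\sigma(U)\le\sum_{t=1}^u\binom ut(2^t-1)(u-t)!\,L^{u-t}
\le u!\,L^u\sum_{t\ge1}\frac{2^{t-1}}{L^t}=\frac{u!\,L^u}{L-2}.\tag{6}$$
Here $3K\le L$, so Proposition 9 yields
$$e(U,V)\le1+\frac{L-3}{L-2}\,u!\,L^u\le u!\,L^u .$$

Now apply Proposition 9 to $(B,A)$. By (1) and $\sigma(B)\ge1$,
$$\alpha\le2+3(\kappa sn^2-1)\sigma(B)\le3\kappa sn^2\sigma(B).$$
If $s=1$, then $\sigma(B)=1$ and we are done. If $s\ge2$, then $3\kappa s\le L-2$, and (6) gives
$$\alpha\le n^2s!\,L^s\le n^2(3s^4\kappa)^s.\qquad∎$$

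**Proof of Corollary 2.** By [1] and Theorem 1, it suffices to exclude $B$-crosses of dimension $m$ under condition 2. If the basic arities are at most $m$, such a cross gives a $B$-blocker by Fact C. An $m$-dimensional cube term generates $(b,\dots,b)$ from the other tuples of $\{b,c\}^m$. Taking $c\in C$ and $b\in D\cap B$ shows that it does not preserve $\mathrm{Cr}_m(C,D)$. ∎

## 6. Proof of Theorem 3

**The algebra.** Let $A$ be a chain, and let $w=(w_1,\dots,w_h)$ be nonnegative weights with sum $1$. For $x\in A^h$, write $w(\ge c)$ for the total weight of the positions $i$ with $x_i\ge c$. Define $w(>c)$ and $w(=c)$ similarly. Put
$$t_w(x)=\text{the least $c$ such that } w(>c)<w(\ge c)/q .$$
Only entries of positive weight can satisfy this inequality, and the largest such entry does. So $t_w$ is well defined and returns one of its arguments.

Suppose $c=t_w(x)$ and exactly $i-1$ distinct entries of $x$ are smaller than $c$. The inequality fails at each of them, so $w(\ge c)\ge q^{-(i-1)}$. Therefore
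$$w(=c)>(1-1/q)\,q^{-(i-1)}\ge q^{-i}.\tag{7}$$

Put $N=q^3$. The basic operations of $\mathbf A$ are:

* the $(q+1)$-ary operation $t_w$ with equal weights;
* for $1\le i\le N$, the ternary operation $d_i=t_w$ with $w=\big(\frac{N-i}N,\frac1N,\frac{i-1}N\big)$.

The first is a near unanimity operation, because $\frac1{q+1}<\frac1q\le\frac q{q+1}$. Hence $\kappa\le q$ for every nonempty proper subset $B$, and there is no $B$-blocker.

By (7), $d_i(x,y,z)\in\{x,z\}$. With $d_0=x$ and $d_{N+1}=z$, comparing weights gives $d_i(x,y,y)=d_{i+1}(x,x,y)$. So every nonempty subset is a Jónsson absorbing subuniverse.

**Part (a).** Take $A=\{1,\dots,n\}$ and $B=\{1,\dots,s\}$. Then $B$ absorbs $\mathbf A$ by [1]. Every $t_w$ preserves $\mathrm{Cr}_q(\{s+1\},\{1,s+1\})$, since in some coordinate the value $s+1$ has weight at least $1/q$. Thus $\kappa=q$.

By Fact A, it remains to construct a $B$-essential subpower of arity $q^s$. Its coordinates are the words of length $s$ over $\{1,\dots,q\}$. Write $v|_i$ for the prefix of $v$ of length $i$.

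Let $\mathcal T$ be the family of nonempty prefix-closed sets of words of length at most $s$ in which each word of length less than $s$ has a one-letter extension. For $T\in\mathcal T$ define
$$x^T_v=1+\max\{i:v|_i\in T\},$$
and put $R=\{x^T:T\in\mathcal T\}$.

Each $T$ contains a word of length $s$, so each tuple of $R$ has an entry $s+1\notin B$. If $T$ consists of the prefixes of a single word $v$, then only the entry at $v$ lies outside $B$.

To see that $R$ is a subpower, apply $t_w$ to $x^{T_1},\dots,x^{T_h}$. For a word $u$, let $\omega(u)$ be the total weight of the $j$ with $u\in T_j$. At coordinate $v$ and for $1\le i\le s$, we have $w(\ge i)=\omega(v|_{i-1})$ and $w(>i)=\omega(v|_i)$. So the result is $x^T$, where
$$T=\{u:\ \omega(u|_i)\ge\omega(u|_{i-1})/q\ \text{ for }1\le i\le|u|\}.$$
If $|u|<s$, the values of $\omega$ on the $q$ extensions of $u$ sum to at least $\omega(u)$. Hence $T\in\mathcal T$. Thus $R$ is $B$-essential, and $\alpha>q^s$.

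**Part (b).** Take $q=2$, $A=\{1,2,\dots\}\cup\{\infty\}$ and $B=A\setminus\{\infty\}$. An absorption term would restrict to every subalgebra $\{1,\dots,s,\infty\}$. By part (a), its arity would exceed $2^s$ for every $s$. ∎

## 7. Proof of Theorem 4

**Upper bound.** Let $\mathrm{Cr}_d(C,D)$ be a $B$-cross of $\mathbf A^{\rm id}$. By [1] and Theorem 1, it suffices to show $d<m^{(4n)^n}$.

Call a term of $\mathbf A$ *good* if:

* it is idempotent;
* no variable occurs in it twice;
* for each of its variables, some evaluation in $D$ puts that variable in $C$ and the value of the term outside $C$.

Renaming the variable occurrences of an absorption term apart gives a good term. Let $f$ be a shortest good term. To each occurrence $g$ of a subterm attach three objects:

* the map $x\mapsto g(x,\dots,x)$ on $A$;
* the set $g(D,\dots,D)$;
* the set of $a\in A$ such that $f$, with $g$ replaced by the constant $a$, takes a value outside $C$ under some evaluation in $D$.

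Suppose $g$ and a proper subterm $g'$ of $g$ have the same triple. Then replacing $g$ by $g'$ gives a shorter good term. The first object preserves idempotence, the second preserves the evaluation condition for variables outside $g$, and the third preserves it for variables of $g'$.

There are at most $(4n)^n$ triples, so every branch of $f$ has at most $(4n)^n$ nodes. Hence $f$ has fewer than $m^{(4n)^n}$ variables. It is an operation of $\mathbf A^{\rm id}$, so it preserves the cross. By Fact C its arity exceeds $d$.

**Lower bound.** Let $A$ be the disjoint union of $\{0,1\}$, $N=\{0',1',2'\}$ and two $r$-element sets $X,Y$. List all maps $X\to Y$ as $u_1,\dots,u_h$, where $h=r^r$. Define operations $g_1,\dots,g_h,\tau$ by the following rules, where $x\in X$, $\epsilon,\eta\in\{0,1\}$, $a,b\in\{0,1,2\}$ and $2\le i\le h$:
$$\begin{aligned}
g_1(x)&=u_1(x), & g_1(\epsilon)&=\epsilon',\\
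g_i(x,u_{i-1}(x),u_{i-1}(x))&=u_i(x), & g_i(\epsilon,a',b')&=\min(2,a+b)',\\
\tau(x,x,u_h(x))&=x, & \tau(\epsilon,\eta,2')&=1 .
\end{aligned}$$
Also put $\tau(y_1,y_2,z)=y_1$ if $y_1,y_2$ both lie in $Y$ or both lie in $N$. All other values are $0$. Let $B=\{0\}$, a subuniverse of $\mathbf A^{\rm id}$.

Define terms $G_1=g_1(z)$ and $G_i=g_i(x,G_{i-1},G_{i-1})$, where the two copies of $G_{i-1}$ use disjoint sets of $z$-variables. The rules show that $\tau(x,y,G_h)$ is idempotent. If at most one of its arguments is nonzero, a nonzero value would require $G_h=2'$. That needs two $z$-variables equal to $1$. So this term witnesses that $B$ absorbs $\mathbf A^{\rm id}$.

Now let $k<2^{h-1}$. For a $k$-ary term $f$, let $\hat f$ be the map $x\mapsto f(x,\dots,x)$ on $X$. Let $f^*\in A^k$ list the values of $f$ on the $k$ unit vectors of $\{0,1\}^k$. We prove two claims by induction on $f$.

1. If $\hat f(X)\subseteq X$, then $\hat f$ is the identity, $f^*\in\{0,1\}^k$, and $f^*$ has an entry $1$.
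2. If $\hat f=u_i$, then $f^*\in N^k$, and $f^*$ has an entry $2'$ or at least $2^{i-1}$ entries $1'$.

Variables satisfy both claims.

Suppose $f$ begins with $g_i$. Then $\hat f$ avoids $X$, so assume that it maps into $Y$. The first argument then falls under claim 1. If $i=1$, then $\hat f=u_1$ and claim 2 follows. If $i\ge2$, the other two arguments both induce $u_{i-1}$, so $\hat f=u_i$. The tuple $f^*$ is the truncated sum of their tuples, and claim 2 follows again.

Suppose $f=\tau(f_1,f_2,f_3)$. If $\hat f(X)\subseteq X$, then $f_1,f_2$ fall under claim 1 and $\hat f_3=u_h$. Since $k<2^{h-1}$, the tuple $f_3^*$ has an entry $2'$, which gives claim 1. If $\hat f=u_i$, then $\hat f_1=u_i$ and $\hat f_2=u_j$ for some $j$. Both $f_1^*$ and $f_2^*$ then lie in $N^k$, so $f^*=f_1^*$, which gives claim 2.

By claim 1, every idempotent $k$-ary term takes the value $1$ on some unit vector. No such term witnesses absorption of $\{0\}$, so $\alpha\ge2^{h-1}$. ∎
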